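\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dt}{\partial_t}
\newcommand{\dthth}{\partial_{\theta\theta}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

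\title{Chaos and infinitely many thresholds\\ in a replicator-mutator equation with Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the replicator-mutator equation with Allee effect introduced by Alfaro, Chane Ki Chune and Roques. Their work suggests that, along an increasing family of initial data, at most two thresholds separate extinction from persistence, and that persistent solutions converge to a stationary state. We prove that both statements fail in general.

First, every smooth flow on a closed manifold occurs, up to an arbitrarily small error, as the slow motion on an attracting invariant manifold of positive solutions. In particular there are stable cycles and chaotic attractors. This happens with a \emph{constant} fitness and a suitable Allee effect. It also happens with \emph{any} sufficiently small smooth cut-off and a suitable fitness. Second, for a constant fitness and a small bistable cut-off, the set of parameters leading to survival can be any compact subset of $(0,+\infty)$. Families of indicator functions can also cross arbitrarily many thresholds.
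\end{abstract}

\section{Introduction}\label{s:intro}

This paper is about the long time behavior of the nonnegative solutions of
\begin{equation}\label{eq:main}
\dt u=\dthth u+r(\theta)\,u-u\,\rho_u(t)-f(u),\qquad \rho_u(t):=\int_\R u(t,\theta)\,d\theta,
\end{equation}
where $t>0$ and $\theta\in\R$. The loss term satisfies $f(0)=0$ and $f'(0)>\sup r$, so that the zero state is stable.

\paragraph{Biological context and motivation.}
Here $u$ is the density of individuals with phenotype $\theta$. They mutate, reproduce according to a fixed fitness landscape $r$, and all suffer the same competition $\rho_u$. Alfaro, Chane Ki Chune and Roques \cite{ACR} added the term $f$ to prevent vanishingly small subpopulations from growing, with the spillover of pathogens in mind. Similar cut-offs appear in \cite{TLK}, and recently in \cite{KS}, where a model with flat fitness is studied by asymptotic and numerical methods. One would like to know what such a correction does to the long time behavior.

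\paragraph{Two equations with simple dynamics.}
If $f\equiv0$, then $u=v/(1+\int_0^t\rho_v)$, where $v$ solves a linear equation. For a confining fitness, $u$ therefore converges to a multiple of the principal eigenfunction, see \cite{AV}. If instead the competition is local and $r$ is constant, bounded solutions with compactly supported data converge whatever the nonlinearity \cite{DM}. In the bistable case, an increasing family of data crosses at most one threshold \cite{DM,Zla}.

\paragraph{The expected picture \cite{ACR}.}
For \eqref{eq:main} with $r$ bounded, both small and large data lead to extinction, while intermediate ones may persist \cite{ACR}. On the basis of simulations, four scenarios (E), (E$^*$), (EPE), (EP) are listed in \cite[Section 2]{ACR} for an increasing family $(u_0^\sigma)_{\sigma\ge0}$. They have two features in common:
\begin{enumerate}[label=(\Alph*)]
\item each persistent solution converges to a stationary state;
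\item the values of $\sigma$ leading to persistence form an interval, so that there are at most two thresholds.
\end{enumerate}
Proving this picture is the main problem left open in \cite{ACR}.

\paragraph{Complicated dynamics in nonlocal equations.}
Fiedler and Pol\'a\v{c}ik \cite{FP} realized arbitrary jets of vector fields in equations $u_t=u_{xx}+g(x,u)+c(x)\alpha(u)$ on an interval, by choosing $g$, $c$ and the weighted average $\alpha$. Pol\'a\v{c}ik and \v{S}o\v{s}ovi\v{c}ka \cite{PS} prescribed finitely many eigenvalues, and found a stable periodic solution, for equations $u_t=u_{xx}+g(u,\int u)$ on an interval. Lou and Xin \cite{LX} recently obtained Hopf bifurcations in a selection-mutation equation whose competition depends on the trait. Equation \eqref{eq:main} is much more rigid. Its nonlocal term is fixed, and in each result below only one function of one variable is at our disposal.

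\paragraph{New phenomena.}
We show that (A) fails, and that no finite list of behaviors can replace it: the equation approximately reproduces every finite-dimensional flow on an attracting manifold. This holds for the spatially homogeneous equation, among symmetric decreasing solutions. It also holds for an arbitrarily small cut-off of prescribed shape. Thus a cut-off alone can make a population oscillate chaotically forever in a fixed landscape. Property (B) fails as well, even for a flat landscape and an ordinary bump $f$.

\paragraph{Organization of the paper.}
The results are stated in Section~\ref{s:results}. Section~\ref{s:model} treats a scalar model equation, and Section~\ref{s:reduction} gives a criterion for \eqref{eq:main} to contain it. We verify this criterion in Section~\ref{s:constr}. Section~\ref{s:thresholds}, on thresholds, can be read independently.

\section{Assumptions and main results}\label{s:results}

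All our equations satisfy the following, and hence the standing hypotheses of \cite{ACR}.

\begin{ass}[Fitness and Allee effect]\label{ass:rf}
The functions $r$ and $f$ are smooth and bounded, with bounded first derivatives. Moreover $f(0)=0$, $f\ge0$ on $[0,+\infty)$, and $0<\rmax:=\sup r<f'(0)$.
\end{ass}

\begin{ass}[Cut-off of size $\eps$]\label{ass:F}
We have $f=f_\eps:=\eps F(\cdot/\eps)$, where $F$ is smooth and bounded with bounded derivative, $F(0)=0<F'(0)$, $F\ge0$ on $[0,2]$, and $F=0$ on $[2,+\infty)$. We write $h(s):=F(s)/s$.
\end{ass}

Let $X:=L^1(\R)\cap C_0(\R)$, with norm $\|\cdot\|=\|\cdot\|_1+\|\cdot\|_\infty$, and let $X_e$ be its subspace of even functions. The heat semigroup is analytic on $X$, and the other terms of \eqref{eq:main} define a smooth map from $X$ to $X$. So \eqref{eq:main} generates a smooth local semiflow, which is global on nonnegative data.

A solution \emph{goes extinct} if it tends to $0$ uniformly, and \emph{persists} if $\inf_t\rho_u(t)>0$. Exactly one of these occurs, since a small mass forces extinction \cite[Section 5.1]{ACR}. As in \cite{ACR}, a \emph{monotone family} $(u_0^\sigma)_{\sigma\ge0}$ consists of uniformly bounded, compactly supported H\"older functions, continuous in $\sigma$ for the $L^1$ norm, such that $u_0^0=0$, $u_0^\sigma\le u_0^{\sigma'}$ and $u_0^\sigma\not\equiv u_0^{\sigma'}$ for $\sigma<\sigma'$, and $\|u_0^\sigma\|_1\to+\infty$. Its \emph{survival set} is the set of $\sigma$ for which the solution $u^\sigma$ persists.

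Let $V$ be a smooth vector field on a closed manifold $\cM$, and let $0<\delta<1$. We denote by $\cU_N(V,\delta)$ the open set of $C^1$ vector fields on $\cM\times\T^N$ of the form
\begin{equation}\label{eq:U}
\dot x=V(x)+R_1(x,\vartheta),\qquad \dot\vartheta=\Omega+R_2(x,\vartheta),\qquad \|(R_1,R_2)\|_{C^1}<\delta,
\end{equation}
with a constant vector $\Omega\in(1/\delta,+\infty)^N$. The variable $x$ follows $V$ up to an error $\delta$, while the phases $\vartheta$ rotate quickly.

\begin{defi}\label{def:rep}
Let $Y$ be $X$ or $X_e$. Equation \eqref{eq:main} \emph{reproduces $V$ within $\delta$ in $Y$} if there are $N\ge1$, $c>0$, a field $W\in\cU_N(V,\delta)$ and a $C^1$ embedding $\Phi:\cM\times\T^N\to Y$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Phi(x(ct),\vartheta(ct))$ is a positive solution of \eqref{eq:main} for every orbit $(x,\vartheta)$ of $W$;
\item the image $\cN$ of $\Phi$ exponentially attracts a neighborhood of itself in $Y$.
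\end{enumerate}
\end{defi}

In our two main results, $\cM$, $V$ and $\delta$ are arbitrary.

\begin{thm}[Arbitrary dynamics with constant fitness]\label{th:flat}
Let $r>0$ be constant. There is $f$ satisfying Assumption~\ref{ass:rf} such that \eqref{eq:main} reproduces $V$ within $\delta$ in $X_e$. Every element of $\cN$ is decreasing in $|\theta|$.
\end{thm}

\begin{thm}[Arbitrary dynamics with any small cut-off]\label{th:cutoff}
Let Assumption~\ref{ass:F} hold, and let $0<\bar r<F'(0)$. For every sufficiently small $\eps>0$, there is a fitness $r$ such that Assumption~\ref{ass:rf} holds and \eqref{eq:main} reproduces $V$ within $\delta$ in $X$. This fitness is negative outside a bounded interval, and $\rmax<\bar r$.
\end{thm}

\begin{cor}[Cycles and chaos]\label{cor:chaos}
In the setting of either theorem, one can arrange that
\begin{enumerate}[label=(\roman*)]
\item $\cN$ is a nonconstant periodic orbit; or that
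\item the flow on $\cN$ has positive topological entropy, and all its orbits have a positive Lyapunov exponent.
\end{enumerate}
In both cases there are a monotone family and an open interval of values of $\sigma$ for which $u^\sigma$ persists and $\rho_{u^\sigma}(t)$ has no limit as $t\to+\infty$.
\end{cor}

We turn to (B). For bounded $r$, a survival set is bounded and bounded away from $0$, by \cite[Proposition 2.1 and Theorem 2.2]{ACR}. It is closed because the zero state is stable. In general nothing more can be said.

\begin{thm}[All possible survival sets]\label{th:compact}
Let Assumption~\ref{ass:F} hold. Let $r\in(0,F'(0))$ be constant, and suppose that $rs-F(s)$ has exactly one positive zero. If $\eps$ is small enough, then every compact set $\cK\subset(0,+\infty)$ is the survival set of a monotone family of smooth, radially nonincreasing data.
\end{thm}

These families are built from $\cK$. The family of indicator functions used in the simulations of \cite{ACR} can also violate (B).

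\begin{thm}[Many thresholds for indicator functions]\label{th:boxes}
Let Assumption~\ref{ass:F} hold, with $h(s)<F'(0)$ for $s>0$. Let $H>0$ and $N\ge1$. For every sufficiently small $\eps$, there are an even fitness satisfying Assumption~\ref{ass:rf} and numbers $\sigma_1<\sigma_1'<\dots<\sigma_N<\sigma_N'$ such that the solution starting from $\eps H\1_{(-\sigma/2,\sigma/2)}$ persists for each $\sigma=\sigma_j$ and goes extinct for each $\sigma=\sigma_j'$.
\end{thm}

\begin{rem}
In Theorem~\ref{th:flat} the function $rs-f(s)$ has many zeros, and in Theorem~\ref{th:cutoff} the fitness has many peaks. The manifolds $\cN$ are small, and we do not describe their full basins. We do not decide whether (A) holds when the fitness is flat or single-peaked and, at the same time, $f(s)/s$ is nonincreasing.
\end{rem}

\section{A scalar model equation}\label{s:model}

\paragraph{Proof outline.}
Theorems~\ref{th:flat} and~\ref{th:cutoff} are proved in three steps.

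\smallskip
\emph{(i)} For a suitable polynomial $P$, of high degree $n$, the equation $P(d/dt)y=y^2$ contains the required dynamics (Proposition~\ref{prop:model}).

\smallskip
\emph{(ii)} This equation is a scaling limit of \eqref{eq:main} near a stationary state at which $0$ is a nondegenerate eigenvalue of multiplicity $n$, the rest of the spectrum being stable (Proposition~\ref{prop:crit}).

\smallskip
\emph{(iii)} The main point is that \eqref{eq:main} has such states for every $n$. We build them from $n$ weakly interacting pieces: the steps of a terrace for Theorem~\ref{th:flat}, and subpopulations on separate fitness peaks for Theorem~\ref{th:cutoff}. Their sizes are so different that each piece drives the next one with almost no reaction. The competition closes this cascade into a feedback loop, whose characteristic polynomial can be prescribed.

\smallskip
Steps (i) and (ii) combine known methods. These are the realization of vector fields on center manifolds \cite{DP,FP}, Vakulenko's slow-fast constructions \cite{Vak}, and the rescaling of nilpotent singularities \cite{BIR,IR}.

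\subsection{Invariant manifolds}

A compact invariant $C^1$ manifold is \emph{normally attracting} if the normal directions are contracted exponentially, and faster than any tangent direction. We use three classical theorems.

\begin{enumerate}[label=(T\arabic*)]
\item \emph{Persistence} \cite{Fen71}, \cite[Theorem 4.1]{HPS}. If a $C^1$ flow or diffeomorphism has a normally attracting manifold, every $C^1$-close system has one too. It is $C^1$-close to the first, and is the maximal invariant set in a fixed neighborhood.

\item \emph{Slow manifolds} \cite{Fen79}. Consider a smooth system $\dot x=a(x,z,\eta)$, $\eta\dot z=b(x,z,\eta)$. Suppose that $b(x,z_0(x),0)=0$, and that the spectrum of $D_zb$ at these points lies in $\{\Re\mu<0\}$. Over any compact set and for small $\eta>0$, there is a locally invariant graph which tends to that of $z_0$ in $C^2$ and attracts at a rate of order $1/\eta$.

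\item \emph{Center manifolds} \cite[Chapter 6]{Hen}, \cite[Chapter 2]{HI}. Consider $\dot v=\cA v+\mathcal R(\xi,v)$ in a Banach space, where $\cA$ generates an analytic semigroup, $\mathcal R$ is smooth, $\mathcal R(\xi,0)=0$ and $D_v\mathcal R(\xi_0,0)=0$. Suppose that the spectrum of $\cA$ in $\{\Re\mu\ge0\}$ consists of isolated imaginary eigenvalues, with finite-dimensional spectral subspace $Y_c$. For each $k$, there is a $C^k$ family, indexed by $\xi$ near $\xi_0$, of locally invariant graphs over a neighborhood of $0$ in $Y_c$. They pass through $0$, are tangent to $Y_c$ for $\xi=\xi_0$, and attract nearby orbits at a fixed exponential rate with asymptotic phase. An exponentially attracting compact set of the reduced flow near $0$ is exponentially attracting in the whole space.
\end{enumerate}

Let $\cU$ be an open set of $C^1$ vector fields on a closed manifold $\cM'$. A vector field $Z$ on an open subset of a Euclidean space \emph{realizes} $\cU$ if it has a normally attracting manifold $\cN$, together with a $C^2$ map $\pi$ defined near $\cN$ which sends $\cN$ diffeomorphically onto $\cM'$ and sends $Z|_\cN$ to a positive multiple of an element of $\cU$.

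This property is invariant under changes of variables and of the unit of time. By (T1), it is open for $C^1_{\rm loc}$ convergence. It passes from a slow or center manifold to the ambient system when the rates along $\cN$ are small compared with the rate of attraction of that manifold. This is the case each time we use (T2) or (T3).

\begin{lemma}\label{lem:amp}
For every neighborhood $\cU$ of $V$, there are $N$ and real numbers $\lambda_j,a_{jk}$ such that
\begin{equation}\label{eq:amp}
\dot I_j=2I_j\Big(\lambda_j+\sum_ka_{jk}I_k+I_j^2\Big),\qquad I\in(0,+\infty)^N,
\end{equation}
realizes $\cU$. If $\cM$ is a point, one can take $N=1$.
\end{lemma}

\begin{proof}
Embed $\cM$ in some $\R^d$, and let $\pi$ be the nearest point projection. For large $C$, the field $V(\pi x)-C(x-\pi x)$ realizes $\cU$. Hence so does a polynomial field.

For each monomial $x^\alpha$ with $2\le|\alpha|\le$ the degree of this field, add a variable $z_\alpha$ obeying $\eta\dot z_\alpha=x_iz_{\alpha'}-z_\alpha$. Here $x^\alpha=x_ix^{\alpha'}$, and $z_{\alpha'}:=x^{\alpha'}$ if $|\alpha'|=1$. Replace $x^\alpha$ by $z_\alpha$ in the equation for $x$. The fast system is triangular with eigenvalues $-1$. By (T2), some quadratic field realizes $\cU$.

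Write this field as $c+Ax+\sum_k\alpha_k\ell_k(x)^2$, with vectors $\alpha_k$ and linear forms $\ell_k$ spanning the dual space. Choose vectors $\beta_k$ with $\sum_k\beta_k\ell_k(x)=x$, and set
\[
Bx:=(\ell_k(x),-\ell_k(x))_k,\qquad D\xi:=\tfrac12\sum_k\big[(\alpha_k+\beta_k)\xi_k^++(\alpha_k-\beta_k)\xi_k^-\big].
\]
With squares taken componentwise, $DB=\mathrm{Id}$ and $D\big((Bx)^2\big)=\sum_k\alpha_k\ell_k(x)^2$. By (T2) with slow variable $x=D\xi$, the system
\[
\dot\xi=\xi^2+B(c+AD\xi)-\eta^{-1}(\xi-BD\xi)=:c'+A'\xi+\xi^2
\]
realizes $\cU$ for small $\eta$. Fix $c'$ and $A'$, take a new small $\eta$, and put $I=\1+\eta\xi$. The system
\[
\dot I_j=2I_j\big(\eta^2c_j'+\eta(A'(I-\1))_j+(I_j-1)^2\big)
\]
has the form \eqref{eq:amp}. It reads $\dot\xi_j=2\eta(1+\eta\xi_j)(c'+A'\xi+\xi^2)_j$, so it realizes $\cU$. For a point, use the stable zero $I=1$ of $\dot I=2I(3-4I+I^2)$.
\end{proof}

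\subsection{From amplitudes to a scalar equation}

A real polynomial is \emph{Hurwitz} if all its roots have negative real parts.

\begin{lemma}\label{lem:hurwitz}
Let $0<s_1<\dots<s_m$. Every element of the group $\mathcal G=(0,+\infty)\times(\C^*)^m$ equals $(Q(0),Q(is_1),\dots,Q(is_m))$ for some Hurwitz polynomial $Q$ of degree larger than $2m$.
\end{lemma}

\begin{proof}
The set $\Sigma\subset\mathcal G$ of attained values is stable under products. It is open, since we may add to $Q$ a small real interpolation polynomial of degree at most $2m$. For $z_0>0$ and $\Re z_l>0$, consider
\[
Q(\mu)=\eta^{-3}(\mu+\eta z_0)^3\prod_{l=1}^m\big[(\mu-is_l+\eta z_l)(\mu+is_l+\eta\bar z_l)\big]^3 .
\]
As $\eta\to0$, its values tend to $(C_lz_l^3)_l$, where $(C_l)\in\mathcal G$ does not depend on the $z_l$. Every nonzero complex number has a cube root with positive real part, so $\Sigma$ is dense. For $g\in\mathcal G$, the open set $g\Sigma^{-1}$ therefore meets $\Sigma$, and $g\in\Sigma\Sigma\subset\Sigma$.
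\end{proof}

\begin{prop}\label{prop:model}
There are $N\ge1$ and a real monic polynomial $P$ of degree $n\ge2$ such that
\begin{equation}\label{eq:model}
P(d/dt)\,y=y^2,
\end{equation}
viewed as a system in $\R^n$, realizes $\cU_N(V,\delta)$. If $\cM$ is a point, one can take $N=1$.
\end{prop}

\begin{proof}
Write $I_j=|z_j|^2$ for $z\in\C^N$. By Lemma~\ref{lem:amp}, some field $Z_j(z)=z_j(\lambda_j+\sum_ka_{jk}I_k+I_j^2)$ realizes the $\delta$-neighborhood of $(V,0)$ on $\cM\times\T^N$, through a map $z\mapsto(\pi(I),\arg z)$. We obtain $Z$ as a normal form. Since $y$ can be rescaled, $P$ need not be monic.

\medskip\noindent\textbf{Step 1: The normal form.}
Let $\omega_j=10^j$. The numbers $k\cdot\omega$ with $k\in\mathbb Z^N$ and $\sum|k_j|\le4$ are pairwise distinct. Take
\[
P(\mu)=Q(\mu)\prod_j\big((\mu-\gamma_j)^2+\omega_j^2\big),
\]
with $Q$ Hurwitz and $\gamma\in\R^N$ small. By (T3) and the normal form theorem \cite[Chapter 3]{HI}, the center manifold has coordinates in which
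\begin{equation}\label{eq:NF}
\dot z_j=(\gamma_j+i\omega_j)z_j+z_j\Big(\sum_kA_{jk}I_k+\mathcal S_j(I)\Big)+O(|z|^6).
\end{equation}
The numbers $A_{jk}$ and the quadratic forms $\mathcal S_j$ depend smoothly on $(\gamma,Q)$.

We compute them at $\gamma=0$. Expand $y=y_1+y_2+\cdots$ in homogeneous polynomials in $(z,\bar z)$, with $y_1=\sum(z_j+\bar z_j)$. Give $z^k\bar z^l$ the frequency $(k-l)\cdot\omega$. A change of variables $z_j\mapsto z_j(1+\sum c_{jk}I_k)$ removes the frequencies $\pm\omega_j$ from $y_3$. Let $K$ be the operator which multiplies a monomial of frequency $s\ne\pm\omega_j$ by $K(s):=1/P(is)$. Identifying terms of degrees two and three in \eqref{eq:model} gives $y_2=K(y_1^2)$ and
\begin{equation}\label{eq:cubic}
\begin{aligned}
P'(i\omega_j)A_{jj}&=4K(0)+2K(2\omega_j),\\
P'(i\omega_j)A_{jk}&=4\big[K(0)+K(\omega_j+\omega_k)+K(\omega_j-\omega_k)\big]\qquad(k\ne j).
\end{aligned}
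\end{equation}
If all the $A_{jk}$ vanish, then $y_3=K(2y_1y_2)$ and $y_4=K(2y_1y_3+y_2^2)$, and $P'(i\omega_j)z_j\mathcal S_j(I)$ is the part of frequency $\omega_j$ of $2y_1y_4+2y_2y_3$.

\medskip\noindent\textbf{Step 2: Choice of $P$.}
Given $B>0$, Lemma~\ref{lem:hurwitz} provides $Q$ such that, at $\gamma=0$,
\[
P'(i\omega_j)=i,\quad K(0)=1,\quad K(2\omega_j)=-2,\quad K(\omega_j\pm\omega_k)=-\tfrac12\ \ (k\ne j),\quad K(3\omega_j)=\tfrac{iB}{48},
\]
and $K=1$ at the remaining positive frequencies of order at most four. Then all the $A_{jk}$ vanish. The number $B$ enters $y_3$ only through the terms $2K(3\omega_j)K(2\omega_j)z_j^3$ and their conjugates. Among the quintic monomials $z_lI_kI_{k'}$, only $z_jI_j^2$ is divisible by $z_j^3$, and none is divisible by $\bar z_j^3$. These terms contribute $(8+4)K(2\omega_j)^2K(3\omega_j)=iB$ to its coefficient in $2y_1y_4+2y_2y_3$. Hence
\[
\mathcal S_j(I)=BI_j^2+S_j(I),\qquad\text{with $S_j$ independent of $B$.}
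\]
Fix $B$ so large that $Z^B_j:=Z_j+B^{-1}z_jS_j(I)$ still realizes the $\delta$-neighborhood of $(V,0)$, through the same map. This field commutes with the rotations of $\T^N$. By the maximality in (T1), its manifold $\cN_0$ is invariant under them.

Now perturb $Q$, smoothly in a small parameter $\eta$, so as to add to the values $K(2\omega_j)$ and $K(\omega_j\pm\omega_k)$ the quantities
\[
\tfrac{i\eta B}2\,a_{jj}\qquad\text{and}\qquad\tfrac{i\eta B}8\,(a_{jk}\pm a_{kj}),
\]
leaving the other prescribed values unchanged. This is compatible with $K(-s)=\overline{K(s)}$. Take $\gamma_j=\eta^2B\lambda_j$. By \eqref{eq:cubic}, $A_{jk}=\eta Ba_{jk}+O(\eta^2)$. After replacing $z$ by $\sqrt\eta\,z$ and $t$ by $Tt$, with $T=1/(B\eta^2)$, equation \eqref{eq:NF} becomes
\begin{equation}\label{eq:fast}
\dot z_j=iT\omega_jz_j+Z_j^B(z)+O(\sqrt\eta),
\end{equation}
where the error is measured in $C^1_{\rm loc}$.

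\medskip\noindent\textbf{Step 3: Persistence.}
Let $\eta\to0$ with $T\in2\pi\mathbb N$. In the rotating frame, we see that the time-one map of \eqref{eq:fast} tends in $C^1$ to that of $Z^B$ near $\cN_0$. By (T1), it has a normally attracting manifold $\cN_\eta$ which tends to $\cN_0$. For $0\le t\le1$, the image of $\cN_\eta$ under the time-$t$ map is close to $\cN_0$ and is invariant under the time-one map. It is therefore contained in $\cN_\eta$, so $\cN_\eta$ is invariant under the flow. Finally, the map $(\pi(I),\arg z)$ sends the first term of \eqref{eq:fast} exactly to $(0,T\omega)$. Hence \eqref{eq:fast} realizes $\cU_N(V,\delta)$ for small $\eta$, and so does \eqref{eq:model}.
\end{proof}

\section{Reduction near a degenerate stationary state}\label{s:reduction}

We allow a coupling constant $\kappa>0$ and consider
\begin{equation}\label{eq:kappa}
\dt u=\dthth u+r(\theta)u-\kappa\,u\,\rho_u-f(u).
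\end{equation}
Then $\kappa u$ solves \eqref{eq:main} with $f$ replaced by $\kappa f(\cdot/\kappa)$. The linearization at a stationary state $p\in Y$ is
\[
\cA\phi=L\phi-\kappa p\int\phi,\qquad L:=\dthth-U,\qquad U:=\kappa\rho_p+f'(p)-r .
\]

\subsection{A criterion}

Let $P$ and $n$ be given by Proposition~\ref{prop:model}. Let $\cB$ be a closed ball centered at $\mu^n$ in the space of real monic polynomials of degree $n$.

\begin{prop}\label{prop:crit}
Let $r_\xi$, $f_\xi$ and a positive stationary state $p_\xi\in Y$ depend smoothly on $\xi$ in a neighborhood of $\cB$, with $f_\xi(0)=0$ and $f_\xi'(0)>\sup r_\xi$. Assume the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For $\xi\in\cB$, the operator $L_\xi$ is invertible in $Y$. For some fixed $\gamma>0$, the spectrum of $\cA_\xi$ in $\{|\mu|\le\gamma\}\cup\{\Re\mu\ge0\}$ consists of $n$ eigenvalues, counted with algebraic multiplicity, all in $\{|\mu|<\gamma\}$.
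\item The monic polynomials $\Pi_\xi$ with these roots, $\xi\in\cB$, fill a neighborhood of $\mu^n$.
\item If $\Pi_\xi=\mu^n$, then $\int L_\xi^{-1}\big(2\phi+f_\xi''(p_\xi)\phi^2\big)\ne0$, where $\phi:=L_\xi^{-1}p_\xi$.
\end{enumerate}
Then \eqref{eq:kappa} reproduces $V$ within $\delta$ in $Y$ along a sequence $\xi\to\xi_0\in\cB$, and the manifolds $\cN$ shrink to $p_{\xi_0}$.
\end{prop}

\begin{proof}
By (C2), for small $\eta$ there is $\xi$ with $\Pi_\xi(\mu)=\eta^nP(\mu/\eta)$. Along a sequence $\eta\to0$ we have $\xi\to\xi_0$, with $\Pi_{\xi_0}=\mu^n$. We omit the index $\xi_0$.

The kernel of $\cA$ is spanned by $\phi$, and $\kappa\int\phi=1$. So $\cA$ is a single nilpotent Jordan block on $Y_c$. The form $\ell(v):=\int L^{-1}v$ vanishes on the range of $\cA$, and hence on the spectral complement of $Y_c$. The quadratic term of \eqref{eq:kappa} at $p$, evaluated on $\phi$, is $-\frac12(2\phi+f''(p)\phi^2)$. By (C3), $\ell$ does not vanish on it.

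By (T3), applied to $u-p_\xi$, the reduced equation on $Y_c$ is $\dot w=A_\xi w+O(|w|^2)$, where $A_\xi$ has characteristic polynomial $\Pi_\xi$. Choose a linear form $\ell_0$ with $\ell_0(\phi)=1$. The functions $w_k:=\ell_0(A_\xi^kw)$, $0\le k<n$, are coordinates for $\xi$ near $\xi_0$. At $\xi_0$, the vector $\phi$ is $(1,0,\dots,0)$, and $w_{n-1}$ is a nonzero multiple of $\ell$. Hence the coefficient $b$ of $w_0^2$ in $\dot w_{n-1}$ is not zero at $\xi_0$.

Write $P=\mu^n+\sum P_k\mu^k$, set $w_k=\eta^{n+k}y_k/b$, and use the time $\eta t$. We get
\[
\dot y_k=y_{k+1}+o(1)\quad(k<n-1),\qquad \dot y_{n-1}=-\sum_kP_ky_k+y_0^2+o(1)
\]
in $C^1_{\rm loc}$. The limit is \eqref{eq:model}. Proposition~\ref{prop:model}, (T1) and (T3) give the manifolds $\cN$.

It remains to prove positivity. Choose $R$ large, then $\eta$ small. A solution $u$ in $\cN$ is defined and bounded for all $t\in\R$, and is positive on $[-R,R]$. Outside this interval $|u|$ is small, so $\dt u=\dthth u+cu$ with $c\le-c_0<0$. By the maximum principle, $\|u^-(t)\|_\infty\le e^{-c_0s}\|u^-(t-s)\|_\infty$ for all $s>0$. Thus $u\ge0$, and $u>0$ by the strong maximum principle.
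\end{proof}

\subsection{Reduction of the spectrum to a matrix}

The next lemma is a version of the interaction matrix for multiple wells \cite{HS}, a tool also used in \cite{LX}. We prove it by a Schur complement, as in \cite{SZ}.

Let $U$, $p$, $\kappa$ and points $\theta_1<\dots<\theta_n$, called \emph{nodes}, depend on a parameter $\tau\to0^+$. Each $U$ is smooth and bounded. If $Y=X_e$, all functions are even, $\theta_1>0$, and the pair $\pm\theta_i$ counts as one node. We assume the following, with $C$ independent of $\tau$.
\begin{enumerate}[label=(S\arabic*)]
\item The function $(1-U)_+$ has compact support, $\|(1-U)_+\|_2\le C$, and $\kappa\|p\|=o(\sqrt\tau)$.
\item The operator $-L$ with Dirichlet conditions at the nodes is positive. Its inverse $G$ has a kernel bounded by $Ce^{-|\theta-\theta'|/C}$.
\item There are $e_1,\dots,e_n\in Y\cap H^1$ with $\|e_i\|\le C$, $Le_i=0$ off the nodes, and $e_i(\theta_j)\ne0$ exactly when $i=j$. The matrices
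\[
\mathsf M_{ij}=\int e_ie_j,\qquad \mathsf K_{ij}=\int (e_i'e_j'+Ue_ie_j),\qquad \mathsf R_{ij}=\kappa\int e_ip\int e_j
\]
are such that $\mathsf M$, $\mathsf K/\tau$ and $\mathsf R/\tau$ converge, the first two to invertible limits.
\end{enumerate}
Put $J:=-\lim\mathsf M^{-1}(\mathsf K+\mathsf R)/\tau$. Define $Ex:=\sum x_ie_i$ and $E^*v:=(\int e_iv)_i$.

\begin{lemma}\label{lem:spec}
For small $\tau$, condition \textup{(C1)} holds, and
\begin{equation}\label{eq:spec}
-L^{-1}=G+E\mathsf K^{-1}E^*,\qquad \tau^{-n}\Pi(\tau\mu)\to\det(\mu-J).
\end{equation}
This is uniform in $\xi\in\cB$ if the hypotheses are. If, moreover, $\det(\mu-J_\xi)$ differs from $\xi$ by at most a quarter of the radius of $\cB$, for all $\xi\in\cB$, then \textup{(C2)} holds.
\end{lemma}

\begin{proof}
Each $\phi\in H^1$ can be written $Ex+z$, with $z$ vanishing at the nodes. The two terms are orthogonal for the quadratic form of $-L$. Hence $-L\phi=v$ is equivalent to $\phi=Ex+Gv$ and $\mathsf Kx=E^*v$. This gives $L^{-1}$. Since $|x|\le C(\|\phi\|_2+\|z\|_2)$, we also get
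\begin{equation}\label{eq:form}
\int(|\phi'|^2+U|\phi|^2)\ge-C\tau|x|^2+C^{-1}\|z\|_2^2\ge-C\tau\|\phi\|_2^2 .
\end{equation}

Write $\mu-\cA=-L+T$, where $T\phi=\mu\phi+\kappa p\int\phi$. Fix $\gamma$ small. For $|\mu|\le\gamma$, set
\[
E_+=(1+GT)^{-1}E,\qquad E_-=E^*(1+TG)^{-1},\qquad S(\mu)=\mathsf K+E^*TE_+ .
\]
When $S(\mu)$ is invertible, the equivalence above gives
\[
(\mu-\cA)^{-1}=(1+GT)^{-1}G+E_+S(\mu)^{-1}E_- .
\]
Since $S'=E_-E_+$, the trace of a Riesz projection of $\cA$ is $\frac1{2\pi i}\oint\operatorname{tr}(S^{-1}S')$. So the eigenvalues of $\cA$ in the disk are the zeros of $\det S$, with the same multiplicities. Now
\[
S(\mu)=\mu\mathsf M+\mathsf K+\mathsf R+O(|\mu|^2)+o(\tau).
\]
Thus $S$ is invertible for $C\tau\le|\mu|\le\gamma$, and $\mathsf M^{-1}S(\tau\mu)/\tau\to\mu-J$ locally uniformly. By Rouch\'e's theorem there are exactly $n$ eigenvalues in the disk, and the limit in \eqref{eq:spec} holds.

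Next, $\cA$ is a relatively compact perturbation of $\dthth-\max(U,1)$, so its spectrum in $\{\Re\mu>-1\}$ consists of eigenvalues. Suppose that $\cA\phi=\mu\phi$ with $\Re\mu\ge0$ and $|\mu|\ge\gamma$. Then $(\mu-L)\phi=v:=-\kappa p\int\phi$. As $L$ is self-adjoint in $L^2$, \eqref{eq:form} gives $\|\phi\|_2\le2\|v\|_2/\gamma$. Integrating Kato's inequality gives $\int U|\phi|\le\|v\|_1$. Therefore
\[
\|\phi\|_1\le\|v\|_1+\|(1-U)_+\|_2\|\phi\|_2\le C\kappa\|p\|\,\|\phi\|_1,
\]
and $\phi=0$. This proves (C1).

Under the last hypothesis, the continuous map $\xi\mapsto\tau^{-n}\Pi_\xi(\tau\,\cdot)$ moves each point of $\cB$ by less than half the radius. By Brouwer's theorem, its image contains the concentric ball of half that radius. This proves (C2).
\end{proof}

Two elementary facts will give (S2) and (S3).

\begin{lemma}\label{lem:green}
Let $q>0$ be smooth on $[\alpha,\beta]$, and put $a(\theta)=\int_\alpha^\theta q^{-2}$ and $b(\theta)=\int_\theta^\beta q^{-2}$. Suppose that, for some $v$, we have $q^2a\le C$ on $[\alpha,v]$ and $q^2b\le C$ on $[v,\beta]$. Then the Dirichlet operator $-\dthth+q''/q$ is positive, and its Green function is at most $Ce^{-|\theta-\theta'|/(2C)}$. The same holds on a half-line, with $v=\beta=+\infty$, if $q$ decays exponentially and $q''/q$ is bounded.
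\end{lemma}

\begin{proof}
The quadratic form evaluated at $q\chi$ is $\int q^2\chi'^2$. For $\theta\le\theta'$, the Green function is $q(\theta)q(\theta')a(\theta)b(\theta')/(a+b)$, where $b(\theta')/(a+b)$ is replaced by $1$ on a half-line. It is at most
\[
C\sqrt{a(\theta)/a(\theta')}\ \text{ if }\theta'\le v,\qquad
C\sqrt{b(\theta')/b(\theta)}\ \text{ if }\theta\ge v,\qquad
C\sqrt{\frac{a(\theta)b(\theta')}{a(v)b(v)}}\ \text{ otherwise.}
\]
We conclude because $a'/a\ge1/C$ on $(\alpha,v)$ and $-b'/b\ge1/C$ on $(v,\beta)$.
\end{proof}

Given $q>0$ on $[\theta_1,\theta_n]$, its \emph{hat functions} $\chi_i$ are the continuous functions such that $\chi_i(\theta_j)=\delta_{ij}$, $q^2\chi_i'$ is constant between consecutive nodes, and $\chi_i'=0$ outside $[\theta_1,\theta_n]$. The function $q\chi_i$ solves $\phi''=(q''/q)\phi$ off the nodes, and
\begin{equation}\label{eq:hat}
\int q^2\Big(\sum_ix_i\chi_i'\Big)^2=\sum_{i<n}(x_{i+1}-x_i)^2\Big(\int_{\theta_i}^{\theta_{i+1}}q^{-2}\Big)^{-1}.
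\end{equation}

\section{Construction of the degenerate states}\label{s:constr}

Fix a smooth radially nonincreasing function $\zeta\ge0$, supported in $[-1,1]$, with $\int\zeta=1$. Put
\[
\zeta_\ell:=\ell^{-1}\zeta(\cdot/\ell),\qquad \cE_\ell:=\zeta_\ell*\tfrac12e^{-|\cdot|}.
\]
The function $\cE_\ell$ is smooth, radially decreasing, has integral $1$, and is a multiple of $e^{-|\theta|}$ for $|\theta|\ge\ell$. Moreover
\[
\int\cE_\ell^2=\tfrac14\iint\zeta(s)\zeta(s')(1+\ell|s-s'|)e^{-\ell|s-s'|}\,ds\,ds'
\]
is a diffeomorphism from $\ell\in(0,+\infty)$ onto $(0,1/4)$. All choices below are smooth in $\xi$, and all estimates are uniform in $\xi\in\cB$.

\subsection{Constant fitness}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
\textbf{Step 1: A chain of fronts.}
Given positive numbers $a_1,\dots,a_n$, $M_1,\dots,M_n$ and $k_0,\dots,k_{n-1}$, let $M=\operatorname{diag}(M_i)$ and
\begin{equation}\label{eq:chain}
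\begin{gathered}
b_i=a_i\Big(\frac{a_i}2+\sum_{j>i}a_j\Big),\qquad x^TKx=-k_0x_1^2+\sum_{i=1}^{n-1}k_i(x_{i+1}-x_i)^2,\\
J=-M^{-1}(K+ba^T).
\end{gathered}
\end{equation}
The symmetric matrix $K$ is invertible. Let $\cB$ have radius $1$. We claim that the parameters can be chosen so that $\det(\mu-J)$ is as close to $\xi$ as we wish.

Let $c\in\R$ and $\beta,d_2,\dots,d_n>0$. For small $\eta$, take $a_1=1$ and $a_i=\eta d_i$ for $i\ge2$. Then $b_1\to1/2$, and $b_i\asymp\eta^2$ for $i\ge2$. Take
\[
M_1=\eta b_1,\quad k_0=b_1-cM_1,\qquad M_n=k_{n-1}=b_n/\beta,
\]
and $M_i=\eta^{1+i/n}$, $k_{i-1}=2M_i$ for $1<i<n$. As $\eta\to0$ we have $M_{i+1}/M_i\to0$, and $J$ tends to the matrix $J_0$ given by
\[
(J_0x)_1=-cx_1-\sum_{i\ge2}d_ix_i,\qquad (J_0x)_i=2(x_{i-1}-x_i),\qquad (J_0x)_n=x_{n-1}-x_n-\beta x_1,
\]
where $1<i<n$. With $s=\mu+2$, eliminating $x_2,\dots,x_n$ gives
\[
\det(\mu-J_0)=(s-1)\Big[(\mu+c)s^{n-2}+\sum_{i=2}^{n-1}2^{i-1}d_is^{n-1-i}\Big]+d_n\big(2^{n-2}-\beta s^{n-2}\big).
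\]
This equals $\xi(\mu)$ if $\beta=2^{n-2}-\xi(-1)/d_n$ and the square bracket equals the monic polynomial
\[
\frac{\xi(\mu)-\xi(-1)s^{n-2}}{s-1}+2^{n-2}d_n\frac{s^{n-2}-1}{s-1}.
\]
For a large constant $d_n$, this determines $c$ and positive $\beta,d_2,\dots,d_{n-1}$. The claim follows. We fix $\eta$ so that $\det(\mu-J)$ is within $1/4$ of $\xi$.

\medskip\noindent\textbf{Step 2: A terrace.}
Fix $c_0>0$ with $c_0M_i<a_i^2/4$ for all $i$ and $\xi$. Let $q_i=a_i\cE_{\ell_i}$, with $\ell_i$ chosen so that $\int q_i^2=c_0M_i$. For some $R$ and $B_i>0$, we have $q_i=B_ie^{-|\theta|}$ when $|\theta|\ge R$. For small $\tau$, define the nodes by
\[
4B_1^2e^{-2\theta_1}=c_0k_0\tau,\qquad 2B_iB_{i+1}e^{-(\theta_{i+1}-\theta_i)}=c_0k_i\tau,
\]
and set
\[
q(\theta):=\sum_i\big[q_i(\theta-\theta_i)-q_i(\theta+\theta_i)\big],\qquad p(\theta):=\int_\theta^{+\infty}q,\qquad\kappa:=\frac{c_0\tau}2 .
\]
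The function $q$ is odd, and positive on $(0,+\infty)$. So $p$ is even, positive and radially decreasing, and $\|p\|=O(|\log\tau|)$. On $[0,\theta_1-R]$ we have
\[
q=\varrho\sinh\theta,\qquad p=\bar p-\varrho\cosh\theta,\qquad\text{where }\varrho^2\sim c_0k_0\tau\text{ and }\bar p\to\textstyle\sum a_i .
\]

Define $g$ by $g(p(\theta))=-p''(\theta)$. Then $g(s)=-s$ near $0$, and $g(s)=\bar p-s$ near $p(0)$. These formulas extend $g$ to a smooth function on $\R$. For a large constant $r$, set
\[
f(s):=(r-\kappa\rho_p)s-g(s).
\]
Then $p$ is a stationary state of \eqref{eq:kappa}, $f'>0$, and $f'(0)=r+1-\kappa\rho_p>r$. Differentiating the stationary equation gives $U=-g'(p)=q''/q$.

\medskip\noindent\textbf{Step 3: Conditions (C1) and (C2).}
For $\theta\ge\theta_1-R$ we have
\[
q(\theta)=(1+o(1))\sum_iq_i(\theta-\theta_i)\asymp\max_ie^{-|\theta-\theta_i|}.
\]
So $U$ is uniformly bounded, and it equals $1$ at distance more than $R$ from the nodes. This gives (S1).

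Let $\tilde q$ be the even solution of $L\tilde q=0$ on $[-\theta_1,\theta_1]$ with $\tilde q(\theta_1)=q(\theta_1)$. The Cauchy data of $\varrho\cosh\theta$ and $\varrho\sinh\theta$ at $\theta_1-R$ differ by $o(1)$. Hence $\tilde q$ is well defined, $\tilde q(0)\sim\varrho$, and $\tilde q\asymp e^{|\theta|-\theta_1}$. Lemma~\ref{lem:green} gives (S2): use $\tilde q$ on $[-\theta_1,\theta_1]$ and $|q|$ on the other intervals, with $v$ the midpoint of each bounded one.

Let $\chi_i$ be the hat functions of $q$. Define even functions $e_i$ by $e_i=\delta_{i1}\tilde q$ on $[0,\theta_1]$ and $e_i=q\chi_i$ on $[\theta_1,+\infty)$. Between two nodes, $q$ is equivalent to a sum of two exponentials, except within distance $R$ of the nodes. Therefore
\[
\int_{\theta_i}^{\theta_{i+1}}q^{-2}\sim\frac{e^{\theta_{i+1}-\theta_i}}{2B_iB_{i+1}}=\frac1{c_0k_i\tau}.
\]
At a point of $[\theta_1,\theta_n]$ whose nearest node is $\theta_j$, it follows that $q|\chi_i-\delta_{ij}|\le C\tau/q\le C\sqrt\tau$. Hence $e_i-q_i(|\cdot|-\theta_i)\to0$ in $X$. Also $p(\theta_i+s)\to\int_s^{\infty}q_i+\sum_{j>i}a_j$. Consequently
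\[
\mathsf M\to2c_0M,\qquad\int e_i\to2a_i,\qquad\int e_ip\to2b_i,\qquad \mathsf R/\tau\to2c_0\,ba^T .
\]
Integrating by parts on both sides of $\theta_1$ gives
\[
\tfrac12x^T\mathsf Kx=x_1^2\,(q\tilde q'-q'\tilde q)(\theta_1)+\int_{\theta_1}^{\theta_n}q^2\Big(\sum_ix_i\chi_i'\Big)^2 .
\]
The Wronskian $q\tilde q'-q'\tilde q$ is constant, and equals $-\varrho\,\tilde q(0)\sim-c_0k_0\tau$. With \eqref{eq:hat}, we get $\mathsf K/\tau\to2c_0K$. So (S3) holds with the matrix $J$ of \eqref{eq:chain}, and Lemma~\ref{lem:spec} gives (C1) and (C2).

\medskip\noindent\textbf{Step 4: Condition (C3).}
Since $L$ is invertible in $X_e$, there is a smooth branch $p_s\in X_e$ of solutions of $p_s''+g(p_s)=sp_s$, with $p_0=p$. Let $m(s)=\int_0^\infty p_s$. Differentiating twice in $s$ shows that the integral in (C3) equals $2m''(0)$.

Put $\Gamma(v)=-2\int_0^vg$. This function is positive on $(0,p(0))$, equals $v^2$ near $0$, and equals $(\bar p-v)^2-\varrho^2$ for $v\ge v_1:=p(\theta_1-R)$. Note that $\bar p-v_1\asymp1$. From $p_s'^2=\Gamma(p_s)+sp_s^2$, we obtain for small $s$
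\[
m(s)=\int_0^{p_s(0)}\frac{v\,dv}{\sqrt{\Gamma(v)+sv^2}} .
\]
The part of this integral over $(0,v_1)$ is smooth and convex in $s$. In the other part, substitute $y=\bar p-(1+s)v$. With $\Delta=\varrho^2-s(\bar p^2-\varrho^2)$ and $y_1=\bar p-(1+s)v_1$, it becomes
\[
(1+s)^{-3/2}\Big[-\frac{\bar p}2\log\Delta+\bar p\log\Big(y_1+\sqrt{y_1^2-\Delta}\Big)-\sqrt{y_1^2-\Delta}\Big].
\]
Its second derivative at $s=0$ is $\bar p^5/(2\varrho^4)+O(\varrho^{-2})$. Hence $m''(0)>0$ for small $\tau$.

\medskip\noindent\textbf{Step 5: Conclusion.}
Fix such a $\tau$ and apply Proposition~\ref{prop:crit}. By parabolic regularity, the elements of $\cN$ are $C^2$-close to $p_{\xi_0}$. Since $p''(0)<0$, they satisfy $-\partial_\theta u>0$ on any given interval $(0,R']$, once $\cN$ is small. For $R'$ large and $\theta>R'$, the function $-\partial_\theta u$ solves a linear equation whose coefficient $r-\kappa\rho_u-f'(u)$ is at most a negative constant. The positivity argument of Proposition~\ref{prop:crit} shows that $-\partial_\theta u>0$ there too.

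We now modify $f$ outside $[-1,2p(0)]$ so that Assumption~\ref{ass:rf} holds. This does not affect a neighborhood of $\cN$. Finally, for any $\lambda>0$, the function $\kappa\lambda^3u(\lambda^2t,\lambda\theta)$ solves an equation \eqref{eq:main} with constant fitness $\lambda^2r$, and Assumption~\ref{ass:rf} is preserved. This gives any prescribed positive fitness.
\end{proof}

\subsection{Prescribed cut-off}

\begin{proof}[Proof of Theorem~\ref{th:cutoff}]
The function $u/\eps$ solves \eqref{eq:kappa} with $f=F$ and $\kappa=\eps$. We work with this equation.

\medskip\noindent\textbf{Step 1: A chain of peaks.}
For $\beta,\eta>0$, put $M_i=\eta^i$, $k_i=\beta M_{i+1}$, $c_1=M_1$, and $c_i=(1+\beta)M_i$ for $i\ge2$. For $a\in\R^n$, let
\[
x^TKx=\sum_{i<n}k_i(x_{i+1}-x_i)^2-\sum_ic_ix_i^2,\qquad J=-M^{-1}K-\1a^T .
\]
As $\eta\to0$, the matrix $-M^{-1}K$ tends to $B$, where $(Bx)_1=x_1$ and $(Bx)_i=x_i+\beta x_{i-1}$. In particular $K$ is invertible for small $\eta$. With $s=\mu-1$,
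\[
\det(\mu-B+\1a^T)=s^n+\sum_{j=1}^n\beta^{j-1}s^{n-j}\sum_{i\ge j}a_i .
\]
Equating this with $\xi(\mu)$ defines an affine map $\xi\mapsto a$. For $\xi=\mu^n$ we find $\sum_{i\ge j}a_i=\binom nj\beta^{1-j}$, so all the $a_i$ are positive when $\beta$ is large.

We also need the number
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_ic_ix_i^2y_i,\qquad x:=-K^{-1}M\1,\quad y:=-K^{-1}a .
\end{equation}
As $\eta\to0$, we have $x\to B^{-1}\1$ and $My\to(B^T)^{-1}a$, that is,
\[
x_i\to\sum_{k=0}^{i-1}(-\beta)^k,\qquad M_iy_i\to\sum_{k=0}^{n-i}(-\beta)^ka_{i+k}.
\]
For $\xi=\mu^n$, the last sum is $O(\beta^{1-i})$, and it equals $\beta^{1-n}$ if $i=n$. So the limit of $\Sigma$ is $\beta^n+O(\beta^{n-1})$.

We fix $\beta$ large, then $\cB$ small, then $\eta$ small. For all $\xi\in\cB$, we then have $a_i>0$ and $\Sigma>0$, and the last hypothesis of Lemma~\ref{lem:spec} holds.

\medskip\noindent\textbf{Step 2: The state and the fitness.}
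Let $\varphi_i=H_i\cos(\pi\theta/\ell_i)\1_{\{|\theta|<\ell_i/2\}}$, with $H_i$ and $\ell_i$ chosen so that $\int\varphi_i^2=M_i$ and $\int\varphi_i=Da_i$. Then $\ell_i=\pi^2D^2a_i^2/(8M_i)$. Fix $D$ so large that $(\pi/\ell_i)^2\le\bar r/2$. Thus $\varphi_i''\ge-\frac{\bar r}2\varphi_i$ in the sense of distributions.

Define a large parameter $\nu$ by $\eps=\nu^{-7}/D$, and set
\[
\tau=\nu^{-5},\qquad \nu_i=\frac{4\nu}{c_i}\int_0^2F,\qquad p_i=\nu^2\big(\varphi_i*\nu_i\cE_1(\nu_i\,\cdot)\big)(\cdot-\theta_i),\qquad p=\sum_ip_i .
\]
Each $p_i$ is radially decreasing about $\theta_i$. On $\{|\theta-\theta_i|\le\ell_i/2+1/\nu_i\}$ it is at least $c\nu$. Outside this set it is an exponential of rate $\nu_i$, starting from a value of order $\nu$.

Take $\theta_1=0$. Place the other nodes so that the right tail of $p_i$ meets the left tail of $p_{i+1}$ at a point $v_i$, at height $d_i/\nu$, where
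\[
d_i^2=k_i\int_\R\big(e^{-s\nu_i/\nu}+e^{s\nu_{i+1}/\nu}\big)^{-2}ds .
\]
The numbers $d_i$ do not depend on $\nu$, and $\theta_{i+1}-\theta_i\to(\ell_i+\ell_{i+1})/2$. Let $I_i=(v_{i-1},v_i)$, with $v_0=-\infty$ and $v_n=+\infty$. Then $0\le p-p_i\le C/\nu$ on $I_i$. On $[\theta_i,\theta_{i+1}]$, all terms other than $p_i$ and $p_{i+1}$ are exponentially small in $\nu$. Hence
\begin{equation}\label{eq:valley}
\int_{\theta_i}^{\theta_{i+1}}p^{-2}\sim\frac\nu{k_i},\qquad\int_{\{p\le2\}}p\le\frac C\nu,\qquad p(\theta)^2\Big|\int_{\theta_i}^\theta p^{-2}\Big|\le C\ \text{ on }I_i .
\end{equation}
For the last bound, note that $p\asymp p_i$ on $I_i$, except in the two outer tails, where $p$ decays at a rate at least $c\nu$.

Let $\Lambda(s):=h(s)-F'(s)$, so that $|\Lambda(s)|\le Cs\1_{\{s\le2\}}$ for $s\ge0$. We have $\int_0^2s\Lambda=\int_0^2s^2F''=2\int_0^2F$. The substitution $s=p_i(\theta)$ in the two tails of $p_i$ gives
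\begin{equation}\label{eq:allee}
\int_{I_i}\Lambda(p)p^2\sim\frac{c_i}\nu,\qquad\int_{I_i}F''(p)p^3\sim\frac{c_i}\nu .
\end{equation}

Define
\[
r:=\eps\rho_p+h(p)-p''/p .
\]
Then $p$ is a stationary state, and $U=p''/p-\Lambda(p)$. The function $r$ is smooth, and it is bounded together with its derivatives. Where $p\ge2$, we have $r\le\bar r/2+o(1)$. Where $p<2$, every $p_i$ is an exponential, so $p''/p\ge c\nu^2$ and $r<0$. Finally, $r>0$ at a maximum point of $p$. So $r$ has the required properties, and (S1) holds.

\medskip\noindent\textbf{Step 3: Conditions (C1) and (C2).}
Let $G_0$ be the inverse of $-\dthth+p''/p$ with Dirichlet conditions at the nodes. By \eqref{eq:valley}, Lemma~\ref{lem:green} bounds its kernel, and $\|\Lambda(p)\|_1\le C/\nu$. Hence, for $0\le t\le1$, the series $\sum_k(tG_0\Lambda(p))^kG_0$ converges and obeys a bound of the same form. It inverts the Dirichlet operator $-\dthth+p''/p-t\Lambda(p)$, which therefore stays positive up to $t=1$. This proves (S2).

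Let $\chi_i$ be the hat functions of $p$, and define $e_i$ by
\[
\nu^2e_i=p\chi_i+G\big(\Lambda(p)p\chi_i\big).
\]
Then $Le_i=0$ off the nodes. From \eqref{eq:valley} we get
\begin{equation}\label{eq:ei}
\|\nu^2e_i-p\chi_i\|\le\frac C\nu,\qquad p|\chi_i-\delta_{ij}|\le\min\Big(p,\frac C{\nu p}\Big)\le C\min(p,\nu^{-1/2})\ \text{ on }I_j .
\end{equation}
So $e_i-\varphi_i(\cdot-\theta_i)\to0$ in $X$. This gives $\mathsf M\to M$ and $\mathsf R_{ij}/\tau\to M_ia_j$.

The difference $\nu^2e_i-p\chi_i$ vanishes at the nodes. It is thus orthogonal to each $e_j$ for the form of $-L$, and to each $p\chi_j$ for the form of $-\dthth+p''/p$. Hence
\[
\nu^4\mathsf K_{ij}=\int p^2\chi_i'\chi_j'-\int\Lambda(p)\,(\nu^2e_i)\,p\chi_j=\frac{K_{ij}+o(1)}\nu,
\]
by \eqref{eq:hat} and \eqref{eq:valley}--\eqref{eq:ei}. So (S3) holds with the matrix $J$ of Step~1, and Lemma~\ref{lem:spec} gives (C1) and (C2).

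\medskip\noindent\textbf{Step 4: Condition (C3).}
Suppose that $\Pi_\xi=\mu^n$. Let $\psi:=-G1-E\mathsf K^{-1}E^*1$. By \eqref{eq:spec} and symmetry, $\int L^{-1}v=\int\psi v$. As in the proof of Proposition~\ref{prop:crit}, this form vanishes on the range of $\cA$. That range contains $\phi$, since the Jordan block has size $n\ge2$. So we must show that $\int\psi F''(p)\phi^2\ne0$.

With $x$ and $y$ as in \eqref{eq:Sigma}, formula \eqref{eq:spec} gives
\[
\tau\phi=\sum_i(x_i+o(1))\nu^2e_i+O(\nu^{-3}),\qquad\frac{\tau\nu^2}D\psi=\sum_i(y_i+o(1))\nu^2e_i+O(\nu^{-3}),
\]
in $X$ and in $L^\infty$ respectively. Now restrict to $I_i\cap\{p\le2\}$, and use \eqref{eq:valley} and \eqref{eq:ei}. The second function equals $y_ip+o(1)$ uniformly. The first equals $x_ip+o(\nu^{-1/2})$ in $L^2$, while $p=O(\nu^{-1/2})$ in $L^2$. Therefore, by \eqref{eq:allee},
\[
\frac{\tau^3\nu^2}D\int\psi F''(p)\phi^2=\sum_ix_i^2y_i\int_{I_i}F''(p)p^3+o(1/\nu)=\frac{\Sigma+o(1)}\nu\ne0 .
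\]
Proposition~\ref{prop:crit} thus applies for all large $\nu$, that is, for all small $\eps$.
\end{proof}

\subsection{Cycles and chaos}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
For (i), let $\cM$ be a point. We can then take $N=1$, so that $W$ is a nonvanishing field on a circle.

For (ii), let $V$ generate the geodesic flow of a closed hyperbolic surface, and fix $T$ large. By \eqref{eq:U}, the time-$T$ map of $W$ is $O(\delta)$-close in $C^1$ to the product of the time-$T$ map of $V$ and a translation, uniformly in $\Omega$. For small $\delta$, it therefore preserves a narrow cone field around the unstable direction of $V$, and expands its vectors by a factor at least $2$. So every orbit has a positive Lyapunov exponent. Moreover, a short curve tangent to the cones contains a set of points, of cardinality exponential in $k$, whose orbits separate pairwise by a fixed distance within $k$ iterates. So the entropy is positive.

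Let $u$ be attracted by $\cN$. Then $u$ persists. Suppose that $\rho_u(t)\to\bar\rho$. The $\omega$-limit set of $u$ is then a compact invariant set of the local equation in which $\rho_u$ is replaced by $\bar\rho$. This equation has a strict Lyapunov functional, so the set contains a stationary state. This is impossible, since $W$ has no zero.

Finally, the basin of $\cN$ is open in $Y$, so it contains a smooth, nonnegative, compactly supported function $u_0$. Take $u_0^\sigma=\min(\sigma,2)u_0+\min(1,(\sigma-2)_+)\zeta(\cdot/\sigma)$, and $\sigma$ near $1$.
\end{proof}

\section{The number of thresholds}\label{s:thresholds}

In this section we use $w=u/\eps$, which solves
\begin{equation}\label{eq:w}
\dt w=\dthth w+(r-\rho)w-F(w),\qquad\rho=\eps\int w .
\end{equation}
We recall two facts from \cite[Sections 5.1 and 5.2]{ACR}. First, choose $w_*>0$ with $h>\rmax$ on $(0,w_*]$. If $w\le w_*$ at some time, comparison with an ODE gives extinction. Second, $\rho'\ge-C\rho-\rho^2$, so that
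\begin{equation}\label{eq:large}
\int_0^1\rho\to+\infty\quad\text{as }\rho(0)\to+\infty,\text{ uniformly in }\eps .
\end{equation}
Hence data with a given $L^\infty$ bound go extinct once $\rho(0)$ exceeds a constant independent of $\eps$.

\subsection{Prescribed survival sets}

The idea is that the stable manifold of the small stationary state contains increasing curves. Mass added at the center helps the population, whereas thinly spread mass only adds competition.

\begin{proof}[Proof of Theorem~\ref{th:compact}]
Let $g(s)=rs-F(s)$. The equation $p''+g(p)=0$ has a unique positive solution $p_0\in X_e$. By Sturm's theory, $\dthth+g'(p_0)$ has on $X_e$ a simple eigenvalue $\mu_0>0$, with eigenfunction $\phi_0>0$, and the rest of its spectrum is negative.

For $\eps=0$, an even solution of \eqref{eq:w} with $0\le w\le p_0$ and $w\not\equiv p_0$ goes extinct. Indeed, it converges to $0$ or to $p_0$ by the gradient structure, and $\int(p_0-w)\phi_0$ grows exponentially as long as $w$ is close to $p_0$.

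By \eqref{eq:large}, we can fix $\bar m$ such that data with $w\le\|p_0\|_\infty+1$ and $\rho(0)\ge\bar m$ go extinct.

\medskip\noindent\textbf{Step 1: An extended system.}
On $X_e\times\R$, consider
\begin{equation}\label{eq:ext}
\dt w=\dthth w+g(w)-(\eps\rho_w+m)w,\qquad m'=(g'(0)-\eps\rho_w-m)m .
\end{equation}
For $m=0$ this is \eqref{eq:w}. Call a point \emph{extinct} if its orbit tends to $(0,0)$. This is an open condition in $(\eps,w,m)$.

For $\eps=0$, the equilibrium $(p_0,0)$ is hyperbolic with one unstable direction. It continues to an equilibrium $(p_\eps,0)$, where $p_\eps$ is positive and radially decreasing. By the stable manifold theorem \cite[Chapter 5]{Hen}, its local stable manifold is the zero set of a function $\Theta_\eps(w,m)$, of class $C^1$ in $(\eps,w,m)$ near $(0,p_0,0)$. Its differential at the equilibrium is a left unstable eigenvector, and we may take
\[
D\Theta_0(p_0,0)(z,m)=\int z\phi_0-\frac{m}{\mu_0-g'(0)}\int p_0\phi_0 .
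\]

For $\eps=0$, the orbits of $(sp_0,0)$, with $s\uparrow1$, accumulate on the branch $\{\Theta_0<0\}$ of the unstable manifold. This branch therefore lies between $0$ and $p_0$, and is extinct. For small $\eps$, every orbit starting close enough to $(p_0,0)$ with $\Theta_\eps<0$ passes close to a fixed compact piece of this branch. So it is extinct too.

We claim that, if $\eps$ is small, $v$ is close to $p_0$ and $\Theta_\eps(v,0)<0$, then
\begin{equation}\label{eq:paths}
(sv,0)\ \text{ and }\ (v,m)\ \text{ are extinct for all }0\le s\le1,\ 0\le m\le\bar m .
\end{equation}
For $s$ near $1$ and $m$ near $0$, this holds because $\Theta_\eps$ increases with $s$ and decreases with $m$. On the remaining compact ranges of $s$ and $m$, it holds by comparison when $(\eps,v)=(0,p_0)$, and then by openness. We fix such an $\eps>0$.

\medskip\noindent\textbf{Step 2: An increasing curve in the stable manifold.}
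The form $\ell=D_w\Theta_\eps(p_\eps,0)$ satisfies $\ell(p_\eps)>0$ and $\ell(\zeta)>0$, since $\eps$ is small. With $L=\dthth+g'(p_\eps)-\eps\rho_{p_\eps}$ and $\mu_\eps>0$ the unstable eigenvalue, it also satisfies
\[
\ell\big((\mu_\eps-L)z\big)=-\eps\,\ell(p_\eps)\int z .
\]
As $R\to+\infty$, we have $(\mu_\eps-L)\zeta_R=(\mu_\eps-g'(0)+\eps\rho_{p_\eps})\zeta_R+o(1)$ in $X$. Hence $\ell(\zeta_{R_0})<0$ for some $R_0$.

Choose a smooth, compactly supported, radially nonincreasing $v_0$, very close to $p_\eps$, with $\Theta_\eps(v_0,0)<0$. By the implicit function theorem, there are $b_0>0$ and a $C^1$ function $a_*>0$ on $[0,b_0]$, with $a_*'>0$, such that $\Theta_\eps(v_0+a\zeta+b\zeta_{R_0},0)$ vanishes for $a=a_*(b)$ and is negative for $0\le a<a_*(b)$.

Take $0<\sigma_1<\sigma_2$ with $\cK\subset(\sigma_1,\sigma_2)$. For $\sigma\in[\sigma_1,\sigma_2]$, put $b=b_0(\sigma-\sigma_1)/(\sigma_2-\sigma_1)$ and
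\[
w_0^\sigma=v_0+\big[a_*(b)-c\min(1,\operatorname{dist}(\sigma,\cK))\big]\zeta+b\,\zeta_{R_0}.
\]
For small $c>0$, the square bracket is positive and increasing in $\sigma$. The solution converges to $p_\eps$ if $\sigma\in\cK$, and goes extinct otherwise.

\medskip\noindent\textbf{Step 3: The two ends of the family.}
For $\sigma\le\sigma_1$, let $w_0^\sigma=(\sigma/\sigma_1)w_0^{\sigma_1}$. These data go extinct by \eqref{eq:paths}.

For $\sigma=\sigma_2+m_0$ with $0\le m_0\le\bar m$, let $w_0^\sigma=w_0^{\sigma_2}+m_0\zeta_R/\eps$. If $(w,m)$ solves \eqref{eq:ext} with datum $(w_0^{\sigma_2},m_0)$, then $w+m\zeta_R/\eps$ solves \eqref{eq:w} up to an error bounded by $C_\eps\big(|\zeta_R''|+\zeta_R(w+\zeta_R)\big)$. This error tends to $0$ in $X$ as $R\to+\infty$, locally uniformly in time. By \eqref{eq:paths}, compactness of $[0,\bar m]$ and Gronwall's lemma, all these data go extinct if $R$ is large.

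For $\sigma=\sigma_2+\bar m+s$ with $s\ge0$, let $w_0^\sigma=w_0^{\sigma_2}+\bar m\,\zeta_R(\cdot/(1+s))/\eps$. For large $R$, these data go extinct by the choice of $\bar m$. Thus $(\eps w_0^\sigma)_{\sigma\ge0}$ is a monotone family with survival set $\cK$.
\end{proof}

\subsection{Indicator functions}

We place better and better peaks farther and farther apart. Widening the support over unfavorable traits kills the population, and covering the next peak rescues it.

\begin{proof}[Proof of Theorem~\ref{th:boxes}]
\textbf{Step 1: Two ODEs.}
For $\ell>0$ and $0<s\le F'(0)$, define $\beta_\ell$ and $W_{s,\ell}$ by
\[
\beta'=-(1+\ell\beta)\beta-F(\beta),\qquad W'=(s-\ell\beta_\ell)W-F(W),\qquad\beta(0)=W(0)=H .
\]
For fixed $s<F'(0)$, the argument of \eqref{eq:large} shows that $W_{s,\ell}\to0$ if $\ell$ is large.

For fixed $\ell$, we have $\int_0^\infty\ell\beta_\ell\le\ell H$. If $s=F'(0)$, then $(\log W)'=F'(0)-h(W)-\ell\beta_\ell$. So $W$ is bounded away from $0$, and therefore $W\to+\infty$. For $s<F'(0)$ close enough to $F'(0)$, the function $W_{s,\ell}$ exceeds $2e^{\ell H}$ at some time. It then stays above $2$ and tends to $+\infty$.

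By induction, we choose $0=\ell_0'<\ell_1<\ell_1'<\dots<\ell_N<\ell_N'$ and $0<s_1<\dots<s_N<F'(0)$ such that $W_{s_j,\ell_j}\to+\infty$ and $W_{s_j,\ell_j'}\to0$. Put $\lambda=s_1/2$ and $y_0=4\|F\|_\infty/\lambda$, and let $w_*$ correspond to $\rmax=s_N$. Fix $T$ such that, for all $j$,
\begin{equation}\label{eq:T}
W_{s_j,\ell_j}(T)>4Ny_0+1,\qquad\ell_j\beta_{\ell_j}(T)<\lambda/4,\qquad W_{s_j,\ell_j'}(T)<w_* .
\end{equation}

\medskip\noindent\textbf{Step 2: The landscape and the solution at time $T$.}
Let $r=-1$, except on $2N$ smooth peaks centered at $\pm(\ell_{j-1}'+\ell_j)/(4\eps)$. The peaks of index $j$ are symmetric and nonincreasing about their centers. They equal $s_j$ up to distance $R$, and $-1$ beyond distance $R+1$. We choose $R$ large, and then $\eps$ small.

Let $\sigma=\ell/\eps$, where $\ell$ is one of the $\ell_j,\ell_j'$. The coefficients of \eqref{eq:w} are bounded independently of $R$ and $\eps$. We regard $\rho$ as given, and use the following consequence of comparison with $Ce^{Ct}\cosh$: if two uniformly bounded solutions have the same data and coefficients within distance $d$ of a point, they differ there by at most $Ce^{-d}$ on $[0,T]$.

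Let $\tilde\beta$ solve $\tilde\beta'=-(1+\rho)\tilde\beta-F(\tilde\beta)$, with $\tilde\beta(0)=H$. Then $w-\tilde\beta\1_{(-\sigma/2,\sigma/2)}$ decays exponentially away from the peaks and from $\pm\sigma/2$. So $\rho=\ell\tilde\beta+O(\eps)$, and Gronwall's lemma gives $\rho\to\ell\beta_\ell$ uniformly on $[0,T]$ as $\eps\to0$.

If $\ell=\ell_j'$, then $r\le s_j$ within distance $c/\eps$ of the initial support. Hence $w(T)\le W_{s_j,\ell_j'}(T)+o(1)$ on $\R$, and extinction follows from \eqref{eq:T}.

If $\ell=\ell_j$, the support covers the peaks of index $j$. By \eqref{eq:T}, we have $\rho(T)<\lambda/4$, and $w(T)>4Ny_0$ within distance $R/2+1$ of their centers.

\medskip\noindent\textbf{Step 3: Persistence for $\ell=\ell_j$.}
For each peak, take the principal Dirichlet eigenfunction of $\dthth+r$ on the concentric interval of radius $R+2$, normalized to have integral $1$. It is symmetric and nonincreasing about the center, and its eigenvalue is at least $s_1-(\pi/2R)^2\ge\lambda$. Let $\varphi$ be the average of these $2N$ functions. Then
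\[
\varphi''+r\varphi\ge\lambda\varphi,\qquad r\le-1+C_1(1+\lambda)\varphi,
\]
with $C_1$ independent of $\eps$. The function $y=\int w\varphi$ satisfies $y(T)\ge y_0$, and
\[
y'\ge(\lambda-\rho)y-\|F\|_\infty,\qquad\rho'\le-(1+\rho)\rho+\eps C_1(1+\lambda)y .
\]
So $Z=\rho-\eps C_1y$ satisfies $Z'\le-(1+\rho)Z+\eps C_1\|F\|_\infty$. For small $\eps$, it follows that $Z\le\lambda/4$ for all $t\ge T$. At any such time where $y=y_0$, we thus have $\rho\le\lambda/2$, and so $y'\ge\|F\|_\infty>0$. Hence $y\ge y_0$ for all $t\ge T$, and the solution persists. The theorem follows with $\sigma_j=\ell_j/\eps$ and $\sigma_j'=\ell_j'/\eps$.
\end{proof}

\end{document}
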